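\documentclass{amsart}
\usepackage{amssymb,amsmath,amscd}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{equation}\textbf{(\theequation)}\ }

\title{The specialization index via Euler characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a henselian discretely valued field whose residue field is algebraically closed of characteristic zero. By a theorem of Kesteloot and Nicaise, a smooth, proper, geometrically connected $K$-variety whose structure sheaf has no higher cohomology has specialization index one. We give a short proof that uses neither semi-stable reduction, nor a fixed point formula, nor logarithmic Hodge theory. The main point is that the Euler characteristics of the rounded multiples of the special fiber of an $snc$-model form, up to a linear term, a sum of periodic functions indexed by the strata.
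\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be the fraction field of a henselian discrete valuation ring $R$ whose residue field $k$ is algebraically closed, and let $X$ be a smooth, proper, geometrically connected $K$-variety. Suppose that $k$ has characteristic zero and that $H^q(X,\cO_X)=0$ for all $q>0$. Then $X$ need not have a rational point \cite{Lafon}, but it does carry a zero-cycle of degree one \cite{ELW}. Kesteloot and Nicaise have shown that much more is true: given any proper flat $R$-model of $X$, one can choose this zero-cycle so that its entire support specializes to a single point \cite[Theorem 4.6]{KN}. In their terminology, the \emph{specialization index} of $X$ is one.

Their proof, the only one we are aware of, starts from a Galois-equivariant refinement of the semi-stable reduction theorem. They compute the coherent cohomology of the semi-stable fiber by a freeness theorem from logarithmic Hodge theory \cite[Theorem 7.1]{IKN}, and obtain a Galois fixed point from the Woods Hole trace formula. The local structure of the normalized base change and toroidal blow-ups then turn this fixed point into a zero-cycle.

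The aim of this note is to replace this argument by a computation with a single polynomial. Let $F=\sum N_iE_i$ be the special fiber of an $snc$-model. One has to find components with a common point whose multiplicities have greatest common divisor one. The Euler characteristic of the divisor $\sum a_iE_i$ is a polynomial $P(a)$, and each of its monomials involves only components that have a common point. The assumption on $X$ leads to the identity
$$P\bigl((\lceil sN_i\rceil-sN_i)_i\bigr)=1-s\qquad (0<s\leq 1).$$
If the required components did not exist, then each monomial on the left would have period $1/n$ in $s$ for some integer $n\geq 2$. This is impossible, because the first Fourier coefficient of $1-s$ is not zero. That coefficient takes over the role of the trace of monodromy in \cite{KN}.

This periodicity argument is what we believe to be new. For curves, Euler characteristics attached to rounded multiples of the special fiber were used by Eriksson, Halle and Nicaise to compute the jumps of Jacobians \cite[\S5]{EHN}, and the final step recalls the Mirsky--Newman argument on exact covering systems. The identity above rests on a vanishing statement that is not new: it is dual to a case of Koll\'ar's torsion-freeness theorem (see \cite{Kollar}, and \cite[5.2.7]{MN} for a version with fractional coefficients over $k[[t]]$). Rather than quoting it, we prove it directly, using an idea of Du Bois and Jarraud \cite{DJ} and a covering argument in the manner of \cite{EV}. Apart from foundational material, we thus rely on four classical results, each stated where it is needed: resolution of singularities, Snapper's theorem, Hodge symmetry for smooth proper varieties, and the existence of the trace map in coherent duality.

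The note is organized as follows. In Section \ref{sec-cycles}, we write down a zero-cycle of degree one at a point where the multiplicities have greatest common divisor one. Section \ref{sec-euler} contains the periodicity argument. In Section \ref{sec-main}, we prove the vanishing statement and deduce the result of Kesteloot and Nicaise (Theorem \ref{thm-main}).

\subsection*{Notation and terminology}

\para Throughout, $R$, $K$, $k$ and $X$ are as in the first sentence of the introduction, and $t$ is a uniformizer of $R$. The assumptions on the characteristic of $k$ and the cohomology of $X$ are only made in Section \ref{sec-main}. We write $\N$ for the set of non-negative integers.

\para By a \emph{model} of $X$ we mean a proper flat $R$-scheme $\cX$ with generic fiber $X$. As $R$ is henselian, the closure in $\cX$ of a closed point of $X$ meets the special fiber in exactly one point, its \emph{specialization}. The \emph{specialization index} $\iota_{\spe}(X)$ is the smallest integer $d>0$ with the following property: for every model $\cX$, there is a zero-cycle of degree $d$ on $X$ whose points all have the same specialization on $\cX$.

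\para\label{par-res} An \emph{$snc$-model} is a regular model whose special fiber has strict normal crossings support. If $k$ has characteristic zero, then $R$ is excellent, and resolution of singularities \cite{Hironaka,Temkin} says that every model $\cX_0$ is dominated by an $snc$-model $\cX$; that is, the identity of $X$ extends to a morphism $\cX\to\cX_0$.

\para Given an $snc$-model $\cX$, we denote its special fiber and its reduced special fiber by
$$F=\mathrm{div}(t)=\sum_{i\in I}N_iE_i,\qquad E=\sum_{i\in I}E_i,$$
where the $E_i$ are the prime components. We put $N=(N_i)_{i\in I}$, and $\lceil sF\rceil=\sum_i\lceil sN_i\rceil E_i$ for $s\in\R$. For $\emptyset\neq J\subset I$, we put
$$E_J=\bigcap_{j\in J}E_j,\qquad N_J=\gcd\{N_j\mid j\in J\}.$$
The Euler characteristic $\chi$ of a coherent sheaf supported on $E$ is the alternating sum of the lengths of its cohomology modules over $R$.

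\section{Zero-cycles with a single specialization}\label{sec-cycles}

\para The following criterion is part of the formula for the specialization index in \cite[\S2]{KN}. We prove it by giving equations for the closed points. Similar monomial curves are used in \cite[\S2]{CV}, and the finiteness argument is the one in \cite[Lemma 2.4]{KN}, where it is attributed to Wittenberg.

\begin{lemma}\label{lem-cycle}
Let $\cX$ be an $snc$-model of $X$, and suppose that $E_J\neq\emptyset$ and $N_J=1$ for some non-empty $J\subset I$. Then $X$ has a zero-cycle of degree one whose points all have the same specialization on $\cX$.
\end{lemma}

\begin{proof}
Let $y$ be a closed point of $E_J$, and let $E_1,\ldots,E_r$ be all the components through $y$, so that $\gcd(N_1,\ldots,N_r)=1$. Choose a regular system of parameters $z_1,\ldots,z_n$ of $\cO_{\cX,y}$ such that $t$ is a unit times $z_1^{N_1}\cdots z_r^{N_r}$. For a tuple $\alpha\in\Z_{>0}^r$ with an entry $\alpha_\ell=1$, let $A$ be the quotient of $\cO_{\cX,y}$ by the $n-1$ elements
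$$z_j-z_\ell^{\alpha_j}\quad (j\leq r,\ j\neq \ell),\qquad z_j\quad (j>r).$$
Together with $z_\ell$, these elements generate the maximal ideal. Hence $A$ is a discrete valuation ring with uniformizer $z_\ell$ and residue field $k$, in which $t$ has valuation $\sum\alpha_jN_j$. It is the local ring of an $R$-scheme of finite type at an isolated point of the special fiber, so it is finite over the henselian ring $R$ \cite[18.5.11]{EGA}. Therefore $A$ is free of rank $\sum\alpha_jN_j$, and it defines a closed point of $X$ of that degree which specializes to $y$.

If $r=1$, then $\alpha=(1)$ gives a rational point. If $r\geq 2$, we take $\alpha=(1,\ldots,1)$, and also the tuple obtained from it by changing the $j$-th entry to $2$. The difference of the resulting points has degree $N_j$. An integral combination of these $r$ differences has degree one.
\end{proof}

\section{Euler characteristics of vertical divisors}\label{sec-euler}

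\para We fix an $snc$-model $\cX$ of $X$. For $a\in\N^I$, we set
$$D(a)=\sum_{i\in I}a_iE_i,\qquad P(a)=\chi(\cO_{D(a)}).$$
Recall Snapper's theorem \cite[I.1]{Kleiman}: if $L_1,\ldots,L_r$ are line bundles on a proper scheme $V$ over a field, then $\chi(V,L_1^{a_1}\otimes\cdots\otimes L_r^{a_r})$ is a polynomial in $a_1,\ldots,a_r$.

\begin{lemma}\label{lem-poly}
We can write $P=\sum_J P_J$, where $J$ runs over the non-empty subsets of $I$ with $E_J\neq\emptyset$, and $P_J$ is a polynomial in the variables $a_j$, $j\in J$. The resulting polynomial $P$ satisfies
\begin{equation}\label{eq-shift}
P(a+sN)=P(a)+s\,\chi(\cO_F)\qquad\text{for all }a\in\R^I,\ s\in\R.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta_i$ be the forward difference operator in the variable $a_i$. The exact sequences
\begin{gather*}
0\to\cO(-D(a))|_{E_i}\to\cO_{D(a)+E_i}\to\cO_{D(a)}\to 0,\\
0\to\cO(-E_i)|_{E_J}\to\cO_{E_J}\to\cO_{E_{J\cup\{i\}}}\to 0\qquad (i\notin J)
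\end{gather*}
show, by induction on $|J|\geq 1$, that
$$\Bigl(\prod_{j\in J}\Delta_j\Bigr)P(a)=(-1)^{|J|-1}\chi\bigl(\cO(-D(a))|_{E_J}\bigr).$$
The right hand side is a polynomial in $a$ by Snapper's theorem, and it is zero if $E_J$ is empty. Now consider Newton's formula, which is valid for any function on $\N^I$:
$$P(a)=\sum_{m\in\N^I}c_m\prod_{i\in I}\binom{a_i}{m_i},\qquad c_m=\Bigl(\prod_{i\in I}\Delta_i^{m_i}\Bigr)P(0).$$
We have $c_0=0$. By the above, only finitely many $c_m$ are non-zero, and $c_m=0$ unless $J=\{i\mid m_i>0\}$ satisfies $E_J\neq\emptyset$. This proves the first assertion.

The exact sequence
$$0\to\cO_{D(a)}\xrightarrow{\ t\ }\cO_{D(a)+F}\to\cO_F\to 0$$
gives \eqref{eq-shift} for $a\in\N^I$ and $s\in\N$, by induction on $s$. Both sides are polynomials in $(a,s)$, so they agree everywhere.
\end{proof}

\begin{prop}\label{prop-fourier}
Suppose that $\chi(\cO_{\lceil sF\rceil})=1$ for $0<s\leq 1$. Then $E_J\neq\emptyset$ and $N_J=1$ for some non-empty $J\subset I$.
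\end{prop}

\begin{proof}
For each $J$ as in Lemma \ref{lem-poly}, the piecewise polynomial function
$$f_J(s)=P_J\bigl((\lceil sN_j\rceil-sN_j)_{j\in J}\bigr)$$
on $\R$ is invariant under translation by $1/N_J$. By \eqref{eq-shift} and the hypothesis,
$$\sum_J f_J(s)=\chi(\cO_{\lceil sF\rceil})-s\,\chi(\cO_F)=1-s\qquad (0<s\leq 1).$$
Put $e(s)=\exp(2\pi\sqrt{-1}\,s)$. Since $\int_0^1(1-s)e(s)\,ds=\sqrt{-1}/2\pi$, there is a $J$ such that $\int_0^1f_J(s)e(s)\,ds\neq 0$. The integrand has period one, so the substitution $s\mapsto s+1/N_J$ leaves this integral unchanged. It also multiplies it by $e(1/N_J)$. Hence $N_J=1$.
\end{proof}

\section{Varieties without higher coherent cohomology}\label{sec-main}

\para From now on, $k$ has characteristic zero and $H^q(X,\cO_X)=0$ for all $q>0$. We fix an $snc$-model $\cX$ of $X$, and we identify the completion of $R$ with $k[[t]]$. If $D$ is a divisor supported on $E$ and $q>0$, then $H^q(\cX,\cO(D))$ is a finitely generated $R$-module which vanishes after inverting $t$. Thus it is killed by a power of $t$. In order to apply Proposition \ref{prop-fourier}, we will show that it is zero when $D=-\lceil sF\rceil$.

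\para\label{par-hodge} All that we need from Hodge theory is Hodge symmetry in the following form. On a smooth proper complex variety $V$, global holomorphic forms are closed, and sending a form to the Dolbeault class of its conjugate is a bijection $H^0(V,\Omega^q_V)\to H^q(V,\cO_V)$. For non-projective $V$, see \cite[5.3]{Deligne}. The next lemma is a well-known consequence; compare \cite{DJ}.

\begin{lemma}\label{lem-surj}
If $Z\geq E$ is a divisor supported on $E$, then the restriction map $H^q(Z,\cO_Z)\to H^q(E,\cO_E)$ is surjective for all $q\geq 0$.
\end{lemma}

\begin{proof}
We use only that $Z$ is a proper $k$-scheme with reduction $E=\bigcup E_i$, that the $E_J$ are smooth, and that the Mayer--Vietoris sequence
$$0\to\cO_E\to\bigoplus_{|J|=1}\cO_{E_J}\to\bigoplus_{|J|=2}\cO_{E_J}\to\cdots$$
is exact. These data descend to a countable algebraically closed subfield of $k$, which embeds in $\C$. So we may assume that $k=\C$ and, by GAGA, work in the analytic topology. As $\C\to\cO_E$ factors through $\cO_Z$, it is enough to show that $H^q(E,\C)\to H^q(E,\cO_E)$ is surjective.

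By the Mayer--Vietoris sequences for $\C$ and $\cO_E$, this map is induced by the projection of double complexes of $C^\infty$ forms
$$\bigoplus_J A^{\bullet}(E_J)\longrightarrow\bigoplus_J A^{0,\bullet}(E_J)$$
from the de Rham complexes to the Dolbeault complexes. The conjugates of the global holomorphic forms on the $E_J$ make up a double subcomplex of the source. By \eqref{par-hodge}, this subcomplex maps quasi-isomorphically to the target for each $J$, and therefore on total complexes. Hence the projection is surjective on cohomology.
\end{proof}

\begin{cor}\label{cor-inj}
The map $H^q(\cX,\cO(-E))\to H^q(\cX,\cO)$ is injective for all $q>0$.
\end{cor}

\begin{proof}
Choose $m$ such that $t^m$ kills $H^q(\cX,\cO(-E))$, and set $Z=E+mF$. An element of the kernel is the coboundary of a class in $H^{q-1}(E,\cO_E)$. This class lifts to $H^{q-1}(Z,\cO_Z)$ by Lemma \ref{lem-surj}. So our element lies in the image of $H^q(\cX,\cO(-Z))$, which is $t^mH^q(\cX,\cO(-E))=0$.
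\end{proof}

\para\label{par-cover} We will apply Corollary \ref{cor-inj} after extracting a root of $t$. Let $d$ be the least common multiple of the $N_i$, and set $R'=R[\tau]/(\tau^d-t)$. By \eqref{par-res}, there is an $snc$-model $\cX'$ over $R'$ that dominates $\cX\times_RR'$. We write $h\colon\cX'\to\cX$ for the projection, $F'=\mathrm{div}(\tau)$ for the special fiber, and $E'$ for its reduction. Thus $h^*F=dF'$. Any $\cX'$ will do: $F'$ need not be reduced, and the Galois action need not extend to $\cX'$.

The morphism $h$ is a proper, dominant, generically finite morphism of regular integral schemes, and it is finite \'etale of degree $d$ over $X$. Let $B$ be its ramification divisor, defined by the zeroth Fitting ideal of $\Omega_{\cX'/\cX}$, that is, by the Jacobian determinant. Then $\cO(B)$ is the relative dualizing sheaf, and coherent duality provides a morphism
$$Rh_*\cO_{\cX'}(B)\to\cO_{\cX}$$
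that restricts to the usual trace over $X$; see \cite[\S2]{CR}.

\begin{lemma}\label{lem-cover}
With these notations, the following properties hold.
\begin{enumerate}
\item For every divisor $D$ on $\cX$ and every $q$, the pullback map
$$H^q(\cX,\cO(-D))\to H^q(\cX',\cO(B-h^*D))$$
is injective.
\item We have $h^*E\leq E'+B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both facts are standard. The composition $\cO_{\cX}\to Rh_*\cO_{\cX'}(B)\to\cO_{\cX}$ is multiplication by the unit $d$, because this is so over $X$. Tensoring with $\cO(-D)$ and using the projection formula, we obtain (1).

We check (2) on the completed local rings $k[[z_1,\ldots,z_n]]\to k[[w_1,\ldots,w_n]]$ at a closed point of $\cX'$ and its image, with coordinates such that $z_1\cdots z_r$ defines $E$ and $w_1\cdots w_{r'}$ defines $E'$. For $i\leq r$, the element $z_i$ divides $t$, so it is a unit times a monomial in $w_1,\ldots,w_{r'}$. Hence $dz_i/z_i$ is a linear combination of the $dw_j/w_j$ with $j\leq r'$ and the $dw_j$ with $j>r'$. It follows that
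$$\frac{dz_1\wedge\cdots\wedge dz_n}{z_1\cdots z_r}\in k[[w_1,\ldots,w_n]]\cdot\frac{dw_1\wedge\cdots\wedge dw_n}{w_1\cdots w_{r'}}.$$
As $B$ is defined by $\det(\partial z_i/\partial w_j)$, this is the required inequality.
\end{proof}

\begin{prop}\label{prop-vanishing}
We have $H^q(\cX,\cO(-\lceil sF\rceil))=0$ for all $q>0$ and $s\in\R$.
\end{prop}

\begin{proof}
For $b\in\Z$, put $F_b=\lceil (b/d)F\rceil$. Since every $N_i$ divides $d$, we have $\lceil sF\rceil=F_{\lceil sd\rceil}$ and
$$\frac{b+1}{d}\,F\leq F_{b+1}\leq\frac{b}{d}\,F+E.$$
Pulling back to $\cX'$ and using Lemma \ref{lem-cover}(2), we find
$$bF'\leq h^*F_b,\qquad bF'+E'\leq h^*F_{b+1},\qquad h^*F_{b+1}\leq bF'+E'+B.$$
The first two inequalities give a commutative square
$$\begin{CD}
H^q(\cX,\cO(-F_{b+1})) @>>> H^q(\cX,\cO(-F_b))\\
@VVV @VVV\\
H^q(\cX',\cO(-bF'-E')) @>>> H^q(\cX',\cO(-bF')).
\end{CD}$$
The third says that $\cO(-bF'-E')\subset\cO(B-h^*F_{b+1})$, so the left arrow is injective by Lemma \ref{lem-cover}(1). The generic fiber of $\cX'$ inherits our assumptions on $X$, and $bF'$ is principal, so the bottom arrow is injective by Corollary \ref{cor-inj} for $\cX'$. Therefore the top arrow is injective, for every $b$.

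Now $F_{b+d}=F_b+F$. Composing $d$ consecutive top arrows, we see that multiplication by $t$ is injective on $H^q(\cX,\cO(-F_b))$. This module is killed by a power of $t$, so it is zero.
\end{proof}

\begin{theorem}[Kesteloot--Nicaise]\label{thm-main}
Let $K$ be a henselian discretely valued field with algebraically closed residue field of characteristic zero. If $X$ is a smooth, proper, geometrically connected $K$-variety such that $H^q(X,\cO_X)=0$ for all $q>0$, then $\iota_{\spe}(X)=1$. In particular, there is a zero-cycle of degree one on $X$.
\end{theorem}

\begin{proof}
Let $\cX_0$ be any model of $X$, and let $\cX$ be an $snc$-model that dominates it. We have $H^0(\cX,\cO)=R$, since this ring is finite over $R$ and contained in $H^0(X,\cO_X)=K$. For $0<s\leq 1$ we have $E\leq\lceil sF\rceil\leq F$, so that $H^0(\cX,\cO(-\lceil sF\rceil))=tR$. By Proposition \ref{prop-vanishing}, the first two sheaves in the exact sequence
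$$0\to\cO(-\lceil sF\rceil)\to\cO\to\cO_{\lceil sF\rceil}\to 0$$
have no higher cohomology. Hence $\chi(\cO_{\lceil sF\rceil})$ is the length of $R/tR$, which is one.

Proposition \ref{prop-fourier} and Lemma \ref{lem-cycle} now give a zero-cycle of degree one on $X$ whose points have a common specialization on $\cX$, and therefore on $\cX_0$.
\end{proof}

\para We end with a remark on positive residue characteristic, where the validity of the theorem is raised as a question in \cite{KN}. Sections \ref{sec-cycles} and \ref{sec-euler} apply in that setting as they stand. Granting resolution of singularities, it would thus be enough to show that $\chi(\cO_{\lceil sF\rceil})=1$ for $0<s\leq 1$. We do not know whether this holds.

\end{document}
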